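# Overturning and Rayleigh–Taylor breakdown for the inhomogeneous Muskat problem with arbitrary viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pair of positive viscosities we construct stable graphs of arbitrarily small amplitude that overturn under the two-phase Muskat flow. One initial graph works for all media that are homogeneous in a given strip around the interface. If the viscosities differ, the Rayleigh–Taylor condition holds strictly throughout the overturning. For every pair of different viscosities we also construct solutions that lose the Rayleigh–Taylor condition while remaining analytic graphs of bounded slope. This answers a question of Matioc.

## 1. Introduction

### The problem

Let $\mathbb X_L=\mathbb R/L\mathbb Z$ and $\mathbb X_\infty=\mathbb R$. An *$(L,h)$-medium* is a domain $D=\mathbb X_L\times J$, where $J\supset(-h,h)$ is an open interval, together with a measurable permeability $\kappa(x,y)$. We assume that $\kappa$ lies between two positive constants and equals $1$ for $|y|<h$. Finite ends of $J$ are impermeable walls.

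The interface $\Gamma$ is an embedded regular curve $z(\alpha)=(\alpha,0)+\zeta(\alpha)$, $\alpha\in\mathbb X_L$, in the strip $|y|<h$. Fluid 1 lies above it and fluid 2 below. The viscosities are $\mu_1,\mu_2>0$, gravity is $1$, and the densities satisfy $\rho_2-\rho_1=1$. These normalizations only fix the unit of time.

The velocity satisfies Darcy's law $\mu u/\kappa=-\nabla p-\rho e_2$ and $\operatorname{div}u=0$. Write $(a,b)^\perp=(-b,a)$ and $u=\nabla^\perp\phi$. Then $\phi$ has finite Dirichlet integral, is constant on each wall, and is determined up to a constant by
$$
\int_D\frac{\mu}{\kappa}\nabla\phi\cdot\nabla\varphi=-\int \zeta_2\,\partial_\alpha(\varphi\circ z)\,d\alpha \tag{1}
$$
for all $\varphi$ in the same class. The interface moves with the normal velocity of the fluids:
$$
\partial_tz=F(z):=N(z)\frac{(z')^\perp}{|z'|^2},\qquad N(z):=\partial_\alpha(\phi\circ z). \tag{2}
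$$
We follow two functions,
$$
G(z)=z_1',\qquad \sigma(z)=(\nabla p_1-\nabla p_2)\cdot(z')^\perp=z_1'+(\mu_2-\mu_1)N(z).
$$
The interface is a graph of bounded slope when $\inf G>0$. It is *stable*, meaning that it satisfies the Rayleigh–Taylor condition, when $\inf\sigma>0$. For equal viscosities these conditions coincide.

### Previous results

To my knowledge, all previous turning results for this problem assume $\mu_1=\mu_2$.

* Castro, Córdoba, Fefferman, Gancedo and López-Fernández [4] proved turning in a homogeneous medium. Córdoba, Granero-Belinchón and Orive [6] treated the strip.
* Berselli, Córdoba and Granero-Belinchón [1, Theorems 3 and 4] allowed a permeability jump at depth $h_2$. They proved turning for large $h_2$ in infinite depth, and for small jumps in the strip $|y|<\pi/2$.
* Gómez-Serrano and Granero-Belinchón [10] gave computer-assisted examples that turn for every size of the jump. These cover infinite depth and, for $0.77<h_2<1.25$, the strip.
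* Granero-Belinchón obtained turning data of small amplitude; see the survey [11].

The singularities constructed in [3] and [18] also concern equal viscosities.

For $\mu_1\ne\mu_2$, local existence in the stable regime is known [5, 12, 16], now also in critical spaces [19]. So is global existence for data of moderate size [8, 15]. In the one-phase problem, where $\mu_1=0$, graphs cannot overturn; see [7]. Matioc [12, after Theorem 1.2] records as open whether a solution can remain bounded in $H^2(\mathbb R)$ and violate the Rayleigh–Taylor condition in finite time.

### The new result

The solutions below are analytic in $\alpha$ and satisfy $\zeta\in C^1([0,T];H^k)$ for every $k$.

**Theorem.** Fix $\mu_1,\mu_2>0$, $L\in(0,\infty]$, $h>0$, $s<3/2$ and $\varepsilon>0$. In each of the following cases there are an analytic function $f_0$ with $\|f_0\|_{H^s}+\|f_0\|_{L^\infty}<\varepsilon$ and a time $T<\varepsilon$ with this property. In **every** $(L,h)$-medium there are a solution on $[0,T]$ starting from the graph of $f_0$ and a time $T_*\in(0,T)$ as described.

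**(A) Overturning, for all viscosities.** For $t<T_*$ the interface is a stable graph $y=f(x,t)$, and $\|\partial_xf(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_*$. For $T_*<t\le T$ it is not a graph. If $\mu_1\ne\mu_2$, it is stable for all $t\in[0,T]$.

**(B) Breakdown without overturning, whenever $\mu_1\ne\mu_2$.** The interface is a graph on all of $[0,T]$, bounded in every $H^k$. It is stable for $t<T_*$, whereas $\sigma$ takes negative values for $T_*<t\le T$.

Part (A) contains the turning theorems of [1], with no restriction on the permeabilities, the depth or the viscosities. Part (B) answers Matioc's question for every nonzero viscosity contrast. By the results quoted above, (A) fails for $\mu_1=0$ and for $s>3/2$. Part (B) fails for $\mu_1=\mu_2$ because then $\sigma=G$.

As in [4], we find a borderline curve whose velocity has the right sign and then use a Cauchy–Kovalevskaya theorem. With a viscosity jump the velocity is no longer explicit, and stability must be proved along the whole curve.

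We use the boundary Harnack principle to build a stable graph containing a long thin finger. On the walls of this finger, $\sigma$ is to leading order a positive multiple of $(1-Ae^{-2|D|})^{-1}G$, where $A$ is the Atwood number. If $A>0$, then $G\ge0$ forces $\sigma>0$. If $A<0$, then $\sigma\ge0$ forces $G>0$. These two cases give (A) and (B).

Throughout we use standard *transmission regularity* [13, Chapter 4]. Suppose the coefficients and data of a divergence-form elliptic equation are smooth on each side of a smooth curve. Then weak solutions satisfy the usual local $H^k$ estimates up to the curve from each side. The constants depend only on ellipticity and on local bounds for the curve and the coefficients.

## 2. Reduction to one curve in the homogeneous plane

A *profile* is a smooth regular curve $z^*=(\alpha,0)+\zeta^*$ with $\zeta^*\in C_c^\infty(\mathbb R)^2$ and $(z_1^*)'\ge0$. Profiles are embedded. We regard Schwartz functions on $\mathbb R$ as functions on $\mathbb X_L$ by periodization.

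**Lemma 1.** Let $z^*$ be a profile. There are $b,C,L_0,h_0>0$ such that the following holds in every $(L,h)$-medium with $L\ge L_0$ and $h\ge h_0$. For $k=3,4$, the maps $N$ and $F$, evaluated at $(\alpha+\tau,0)+\zeta$, extend holomorphically to
$$|\tau|<2b,\qquad \|\zeta-\zeta^*\|_{H^{k-1/2}}<2b,$$
with values in $H^{k-3/2}$ of norm at most $C$.

*Proof.* The curves $(\alpha,0)+\theta\zeta^*$, $0\le\theta\le1$, are embedded. By isotopy extension there is a diffeomorphism $Z^*$ of the plane, equal to the identity outside a compact set, with $Z^*(\alpha,0)=z^*(\alpha)$. Take $L_0,h_0$ large compared with this set.

Fix $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta(0)=1$. The extension operator $\mathcal E=\eta(y\langle D_x\rangle)$ is bounded from $H^{k-1/2}$ to $H^k$, uniformly in $L$. Put
$$Z=Z^*+\tau\eta(y)e_1+\mathcal E(\zeta-\zeta^*),\qquad K[Z]=\det DZ\,(DZ)^{-1}(DZ)^{-T}.$$
For small real perturbations, $Z$ is a diffeomorphism of $D$ that moves points only inside $|y|<h$. Let $\mu_\flat$ be the viscosity for the flat interface. For $\hat\phi=\phi\circ Z$, equation (1) becomes
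$$
\int_D\frac{\mu_\flat}{\kappa}K[Z]\nabla\hat\phi\cdot\nabla\varphi=\int_D\mathbf f\cdot\nabla\varphi,\qquad \mathbf f=\mathbf 1_{y<0}\nabla^\perp\mathcal E\zeta_2. \tag{3}
$$

Let $Y$ be the space of vector fields on $|y|<1$ that are $H^{k-1}$ on each side of $y=0$. Consider (3) with $Z=Z^*$ and any $\mathbf f\in Y$ supported in $|y|\le\frac12$. Testing with the solution bounds $\|\nabla\hat\phi\|_{L^2(|y|<h)}$ by $C\|\mathbf f\|_{L^2}$. Summing the local transmission estimates then gives $\|\nabla\hat\phi\|_Y\le C\|\mathbf f\|_Y$, with $C$ independent of the medium.

Since $H^{k-1}$ is an algebra in two dimensions, multiplication by $K[Z]-K[Z^*]$ is a small operator on $Y$, holomorphic in $(\tau,\zeta)$. Its range is supported in $|y|\le\frac12$. A Neumann series therefore solves (3) holomorphically. The trace theorem gives the claim for $N$, and hence for $F$. ∎

Let $\mathcal B$ be the real ball $\|\zeta-\zeta^*\|_{H^{7/2}}<b$. We may decrease $b$ freely. For $Q\in\{G,\sigma\}$ set
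$$\dot Q(z)=DQ(z)F(z),$$
so that $\partial_tQ=\dot Q$ along solutions. By Lemma 1 and Cauchy's estimates, $Q$ and $\dot Q$ are Lipschitz maps $\mathcal B\to L^\infty$, uniformly in the medium. On the line, $Q(z)\to1$ as $|\alpha|\to\infty$.

**Lemma 2.** Let $\zeta_0$ be real. Suppose that $\tau\mapsto\zeta_0(\cdot+\tau)$ extends holomorphically to $|\tau|<\varrho_0\le b$, with $\|\zeta_0(\cdot+\tau)-\zeta^*\|_{H^{7/2}}\le b/2$. Then, in each medium of Lemma 1, equation (2) has an analytic solution in $\mathcal B$ with datum $\zeta_0$ on an interval $[0,T_0]$. The time $T_0$ depends only on $\varrho_0$ and the constants of Lemma 1.

*Proof.* Let $X_\varrho$ consist of the real $\zeta$ whose translates extend to a bounded holomorphic $H^{7/2}$-valued function on $|\tau|<\varrho$, with the supremum norm. For real $\tau$,
$$F(z)(\cdot+\tau)=F\big((\alpha+\tau,0)+\zeta(\cdot+\tau)\big),$$
because a shift of the parameter does not change the curve. If $\|\zeta-\zeta_0\|_{X_\varrho}<b/2$, Lemma 1 extends the right side holomorphically to $|\tau|<\varrho$, with values in $H^{5/2}$.

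On translates $\partial_\alpha=\partial_\tau$. Cauchy's estimate thus shows that $F$ maps this ball into $X_{\varrho'}$, with bound and Lipschitz constant $C/(\varrho-\varrho')$, whenever $\varrho'<\varrho\le\varrho_0$. These are the hypotheses of the abstract Cauchy–Kovalevskaya theorem [14]. It gives a $C^1$ solution in the corresponding ball of $X_{\varrho_0/2}$, for a time depending only on $b,C,\varrho_0$. ∎

**Lemma 3.** Let $Q_j,\dot Q_j$ refer to any sequence of $(L_j,h_j)$-media with $L_j,h_j\to\infty$, and let $Q,\dot Q$ refer to the homogeneous plane. If $\zeta\in\mathcal B$ is Schwartz, then $Q_j(z)-Q(z)\to0$ uniformly on $|\alpha|\le L_j/2$, and $\dot Q_j(z)\to\dot Q(z)$ locally uniformly.

*Proof.* By the uniform Lipschitz bounds we may assume $\zeta\in C_c^\infty$. The right side $\ell(\varphi)$ of (1) is then controlled by the energy of $\varphi$ in a fixed disc. So the $\phi_j$ have bounded energy. Modulo constants they converge weakly in $H^1_{\rm loc}$ to the unique finite-energy solution $\phi$ in the plane. Transmission regularity gives $N_j\to N$ in $C^\infty_{\rm loc}$.

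The total energies $\ell(\phi_j)$ converge to $\ell(\phi)$. By lower semicontinuity, the energy of $\phi_j$ outside a large disc is small for all large $j$. The local estimates then make $N_j$ uniformly small there. This proves the first claim.

For the second, use (3) with $Z=Z^*+\eta(y)(\zeta+tF_j-\zeta^*)(x)$ and with $\zeta+tF_j$ in place of $\zeta$, where $F_j=F_j(z)$. Differentiate at $t=0$. The derivative of $\hat\phi_j$ solves an equation of the same form. Its data are supported in $|y|\le\frac12$, bounded in $L^2$, and locally smoothly convergent on each side of $y=0$. Weak compactness, uniqueness and transmission regularity give $DN_j(z)F_j\to DN(z)F$ locally uniformly. ∎

Call a profile $z^*$ a *$Q$-exit profile* if, in the homogeneous plane,
$$\min Q(z^*)=0\qquad\text{and}\qquad \dot Q(z^*)<0\ \text{ at every zero of }Q(z^*).$$
This property does not depend on the parametrization. Adding a tangential velocity $\vartheta z'$ changes $\dot Q$ by $(\vartheta Q)'$, which vanishes at the zeros of a nonnegative $Q$. We may therefore compute with any tangential velocity.

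**Proposition 4.** Let $\mu_1=1$ and $\mu_2=m$.

1. If $m=1$, there is a $G$-exit profile.
2. If $m>1$, there is a $G$-exit profile with $\inf\sigma>0$.
3. If $0<m<1$, there is a $\sigma$-exit profile with $\inf G>0$.

### Proof of the Theorem from Proposition 4

Multiplying both viscosities by a constant only rescales time. The reflection $y\mapsto-y$ exchanges the viscosities, changes the sign of $N$, and preserves (2), $G$ and $\sigma$. Hence profiles of types 2 and 3 exist for every pair $\mu_1\ne\mu_2$.

Let $z^*$ be the appropriate $Q$-exit profile, with $Q=G$ for (A) and $Q=\sigma$ for (B). Choose $c\in(0,\frac14)$ such that $\dot Q(z^*)\le-3c$ on the compact set $\{Q(z^*)\le3c\}$. Decrease $b$. By Lemmas 1 and 3, in every medium $D$ with sufficiently large period and strip,
$$
z\in\mathcal B,\quad Q_D(z)(\alpha)\le c\quad\Longrightarrow\quad\dot Q_D(z)(\alpha)\le-c. \tag{4}
$$
If $\mu_1\neq\mu_2$, we may likewise assume that the other function, $\sigma_D$ or $G$, has a positive lower bound on $\mathcal B$.

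Take $e\in C_c^\infty$ close to $F(z^*)$ in $H^{5/2}$. For small $\theta_0>0$ we have, in the plane,
$$\inf Q(z^*-\theta_0e)>0>\inf Q(z^*+\theta_0e).$$
Convolve the family $\zeta^*+\theta e$, $|\theta|\le\theta_0$, with a Gaussian narrow enough to preserve these inequalities. If $\theta_0$ and the width of the Gaussian are small, the resulting family and its periodizations with large period satisfy Lemma 2 with a common $\varrho_0$. Let $T_0\le1$ be a common existence time.

By continuity, some member $z_0$ of the family has $0<\inf Q(z_0)<cT_0$. By Lemma 3 the same holds for $Q_D$ in all media with sufficiently large period and strip. In particular, $z_0$ is a stable graph in each of them.

By (4), the solution starting at $z_0$ has a first time $T_*\in(0,T_0)$ at which $\inf Q_D=0$. Also by (4), $\inf Q_D<0$ on $(T_*,T_0]$. When $Q=G$, the slope blows up at $T_*$ because $|z'|$ stays bounded below.

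Finally, dilating an $(L,h)$-medium by $j$ gives a $(jL,jh)$-medium. For large $j$ the preceding argument applies to all of these media at once, and $j^{-1}z(j\alpha,jt)$ solves the original problem on $[0,T_0/j]$. Its initial graph is $j^{-1}f^{(j)}(jx)$, with $f^{(j)}$ bounded in $H^2(\mathbb X_{jL})$. This tends to zero in $L^\infty$ and in $H^s$ for $s<3/2$. ∎

## 3. A stable graph with a thin finger

From now on we work in the homogeneous plane with $\mu_1=1$ and $\mu_2=m$. This problem is invariant under vertical translations. Put
$$\mathcal L=\operatorname{div}(\mu\nabla\,\cdot\,),\qquad \psi=x+(m-1)\phi.$$
Integration by parts gives $\int\mu\,\partial_x\varphi=-(m-1)\int_\Gamma\varphi\,dy$ for test functions $\varphi$. Hence (1) implies
$$
\mathcal L\psi=0,\qquad \sigma=\partial_\alpha(\psi\circ z). \tag{5}
$$
This is the passage to the frame moving with the critical velocity of Saffman and Taylor [17].

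### Positive solutions in a half-plane

We use curves symmetric under $x\mapsto-x$, so $\phi$ and $\psi$ may be taken odd in $x$. Let $\Pi=\{x>0\}$, and let $W$ be the Hilbert space of functions odd in $x$ with finite Dirichlet integral.

The following facts hold for every measurable $\mu$ that is even in $x$ and takes values in $\{1,m\}$. The constants depend only on $m$.

**(E1)** Solutions of $\mathcal Lw=0$ satisfy the maximum principle, local boundedness and Hölder estimates. Positive solutions satisfy Harnack's inequality [9, Chapter 8].

**(E2)** *Boundary Harnack principle* [2]. Let $v>0$ and $w$ be solutions in $\Pi\cap B(q,2R)$, $q\in\partial\Pi$, that vanish on $\partial\Pi$. Then in $\Pi\cap B(q,R)$,
$$v\le Cv(q+Re_1),\qquad |w|\le C\,\frac{\sup|w|}{v(q+Re_1)}\,v.$$
If $w$ changes sign, this follows by comparison with the solution having boundary values $|w|$.

**(E3)** If $w\in W$ is a solution outside a disc, then $w\to0$ at infinity.

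To prove (E3), invert in a circle. This gives an odd finite-energy solution of an equation of the same type in a punctured disc. A point has zero capacity, so the solution extends across the centre. It is continuous by (E1), and vanishes at the centre because it is odd.

By (E3) applied to $\phi$, the maximum principle and Harnack's inequality, $\psi>0$ in $\Pi$.

**Lemma 5.** A positive solution in $\Pi$ that vanishes on $\partial\Pi$ is unique up to a constant factor. If $\mu_k\to\mu$ almost everywhere, such solutions for $\mu_k$, normalized at a convergent sequence of points of $\Pi$ with limit in $\Pi$, converge to the normalized solution for $\mu$. The convergence is locally uniform in $\overline\Pi$ and weak in $H^1_{\rm loc}$.

*Proof.* For two such solutions, (E2) on arbitrarily large half-discs gives $\sup(v_1/v_2)\le C\inf(v_1/v_2)$. The nonnegative solution $v_1-\inf(v_1/v_2)\,v_2$ would violate this inequality if it were positive. So it vanishes identically.

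For the second claim, (E1), (E2) and Caccioppoli's inequality give compactness, and uniqueness identifies the limit. ∎

### Wedges

Use polar coordinates $(x,y)=r(\sin\theta,\cos\theta)$. Let fluid 1 occupy $|\theta|<\beta$, with $0<\beta\le\pi/2$. The positive solution is $r^\lambda\Theta_\beta(\theta)$, where
$$
\Theta_\beta=\frac{\sin\lambda\theta}{\sin\lambda\beta}\quad(\theta\le\beta),\qquad
\Theta_\beta=\frac{\sin\lambda(\pi-\theta)}{\sin\lambda(\pi-\beta)}\quad(\theta\ge\beta).
$$
Here $\lambda=\lambda(\beta)$ is the root in $(0,\pi/(\pi-\beta))$ of
$$\cot\lambda\beta+m\cot\lambda(\pi-\beta)=0. \tag{6}$$
On this interval the left side decreases from $+\infty$ to $-\infty$. Evaluate it at $\frac12$, at $1$, and at $\frac32$ if that point lies in the interval. This gives
$$
\tfrac12<\lambda<\tfrac32,\qquad\text{and}\qquad \lambda\ge1\ \text{ if }m<1. \tag{7}
$$
As $\beta\to0$, (6) gives $\lambda\to1$ and $\sin\lambda(\pi-\beta)/\sin\beta\to m$. Moreover,
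$$
\Theta_\beta(\theta)\asymp\frac{\sin\theta}{\sin\beta}, \tag{8}
$$
with constants depending only on $m$. For $\theta\le\beta$ this follows from (7). For $\theta\ge\beta$, the function $\sin\lambda t/\sin t$ is monotone on $(0,\pi-\beta]$, and its endpoint values are bounded above and below uniformly in $\beta$.

### The finger

In the next lemma the finger has its tip at $(0,-1/\delta)$. We write $r$ for the distance to the tip, and $r_0=(1+\delta^{-2})^{1/2}$ for its value at $(1,0)$. Arclength along the interface is denoted by $s$.

**Lemma 6.** For each small $\delta>0$ there is a smooth even graph $\Gamma^0$ through $(0,-1/\delta)$, horizontal near that point and near infinity, with the following properties. Let $\psi^0$ be its function (5), and put $c_0=\psi^0(1,0)$ and $v^0=\psi^0/c_0$.

(i) For $r_0/4\le r\le4r_0$, fluid 1 occupies $|x|<1+\delta y$.

(ii) The right half of $\Gamma^0$ is parametrized by $r$, and along it
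$$
\Big|\frac{d\log x}{d\log r}-1\Big|\le\delta,\qquad \frac{dx}{ds}\ge\frac\delta2,\qquad \frac12-\delta\le\frac{d\log v^0}{d\log r}\le\frac32+\delta.
$$
If $m<1$, the last lower bound improves to $1-\delta$.

(iii) For $p=(x,y)\in\Gamma^0\cap\Pi$, the set $\Gamma^0\cap B(p,x/2)$, dilated by $1/x$, is an arc within $\delta$ of a diameter in $C^3$.

(iv) Let $E(r)$ be the value of $v^0/x$ on $\Gamma^0$ at distance $r$ from the tip. Then $v^0\asymp xE(r)$ in $\Pi$, with constants depending only on $m$.

(v) As $\delta\to0$, $\ \delta^{-1}\partial_y[v^0(1+\delta y,y)]\to1$ in $C^\infty_{\rm loc}(\mathbb R)$.

*Proof.* Fix $\delta$ and put $\beta=\arctan\delta$. Choose a smooth $\Xi:\mathbb R\to[\beta,\pi/2]$ equal to $\beta$ on $[-1,1]$ and to $\pi/2$ outside $[-2,2]$. In polar coordinates about the tip, consider the curve
$$|\theta|=\beta_k(r):=\Xi(k^{-1}\log r).$$
All derivatives of $\beta_k$ with respect to $\log r$ tend to zero uniformly as $k\to\infty$. So for large $k$ the curve is a graph satisfying (i), (iii) and the first two bounds in (ii).

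Take any sequence $r_k>0$ and dilate the $k$th curve by $1/r_k$ about the tip. Along a subsequence, $\beta_k(r_k)\to\beta_*\in[\beta,\pi/2]$. Away from the tip, the dilated curves converge locally smoothly to the wedge of angle $\beta_*$.

Normalize their positive solutions to equal $1$ on the curve at radius $1$. By Lemma 5 they converge to $r^{\lambda(\beta_*)}\Theta_{\beta_*}$. By transmission regularity their traces converge locally smoothly. Their ratios to the limit tend to $1$ uniformly on the unit half-circle, since near its endpoints all these functions are odd and harmonic.

The sequence $r_k$ was arbitrary. Therefore, along the $k$th curve,
$$\sup_r\Big|\frac{d\log v^0}{d\log r}-\lambda(\beta_k(r))\Big|\longrightarrow0,$$
and (8) yields (iv) for large $k$. Together with (7), this also proves (ii).

Taking $r_k=r_0$ shows that $v^0(1+\delta y,y)\to(1+\delta y)^{\lambda(\beta)}$ smoothly on $|y|\le1/(2\delta)$. Choose $k=k(\delta)$ so large that the error and its first $\lfloor1/\delta\rfloor$ derivatives are at most $\delta^2$. Since $\lambda(\beta)\to1$ as $\delta\to0$, (v) follows. ∎

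We record two consequences. By (ii),
$$
\partial_sv^0\ge\frac{\delta}{6}\,\frac{v^0}{x}\qquad\text{on }\Gamma^0\cap\Pi. \tag{9}
$$
Near the tip the interface is flat, so $x$ is a solution there. Then (E2) gives $\partial_sv^0>0$ at the tip as well. Thus $\Gamma^0$ is stable.

Next, let $p=(x,y)\in\Gamma^0\cap\Pi$, and let $w$ be a solution in $B(p,x/2)$. By (iii), Harnack's inequality and transmission regularity, for every $\epsilon>0$,
$$
|w|\le\epsilon v^0\ \text{ in }B(p,x/2)\quad\Longrightarrow\quad|\nabla w(p)|\le C_1\epsilon\,\frac{v^0(p)}x. \tag{10}
$$
This holds for both one-sided gradients, and $C_1$ depends only on $m$.

## 4. Perturbing the walls of the finger

Put $A=(m-1)/(m+1)$. Let $P=e^{-2|D|}$, which is convolution with a strictly positive kernel of integral one. Define
$$M=(1-A)(1-AP)^{-1}=(1-A)\sum_{n\ge0}A^nP^n.$$
Then $M1=1$, and $M$ is an isomorphism of every $H^k(\mathbb R)$.

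Fix $g\in C_c^\infty(\mathbb R)$ and numbers $\nu_\delta\to1$. Obtain $\Gamma$ from $\Gamma^0$ by replacing the walls $|x|=1+\delta y$ by
$$|x|=a(y):=1+\delta\big(y+\nu_\delta g(y)\big).$$
Let $\psi$ be the function (5) for $\Gamma$, and put
$$v=\psi/c_0,\qquad S_\delta(y)=\delta^{-1}\partial_y[v(a(y),y)].$$
On the right wall, parametrized by $y$, we have $G=a'$ and $\sigma=c_0\delta S_\delta$.

Call a vector field $X$ *symmetric* if $X_1$ is odd and $X_2$ is even in $x$. For such a field with $DX\in L^2$, define $w_X\in W$ by
$$
\mathcal Lw_X=-\operatorname{div}(\mu K_X\nabla v),\qquad K_X=(\operatorname{div}X)I-DX-DX^T. \tag{11}
$$
This is possible because $\nabla v$ is bounded, by transmission regularity. Note that $K_X$ is the derivative of $K[\mathrm{id}+tX]$ at $t=0$. Fix an odd function $\omega\in C_c^\infty(\{\frac12<|x|<2\})$ equal to $1$ near $x=1$.

**Lemma 7.** As $\delta\to0$, the following hold.

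(a) $S_\delta\to S:=1+Mg'$ in $C^\infty_{\rm loc}$.

(b) There is $R_0$, independent of small $\delta$, such that outside $B_{R_0}$ we have $\Gamma=\Gamma^0$ and
$$\tfrac12v^0\le v\le\tfrac32v^0\ \text{ in }\Pi,\qquad \tfrac12\partial_sv^0\le\partial_sv\le\tfrac32\partial_sv^0\ \text{ on }\Gamma.$$
In particular, $\sigma>0$ there.

(c) If $q_\delta\to q$ in $C_c^\infty(\mathbb R)$ and $X=\omega(x)q_\delta(y)e_1$, then $w_X(a(y),y)\to Mq$ in $C^\infty_{\rm loc}$.

*Proof.* Both interfaces converge locally to the channel $|x|=1$. Denote its viscosity by $\mu_\infty$. By Lemma 5, $v^0$ converges to the odd function $v_\infty$ with $\mu_\infty\nabla v_\infty=e_1$.

*The channel problem.* Take $X=\omega(x)q(y)e_1$. Since $K_Xe_1=-\nabla X_1$, equation (11) for the channel reads
$$\operatorname{div}(\mu_\infty\nabla w-\nabla X_1)=0. \tag{12}$$
Thus $\tilde w=w-X_1/\mu_\infty$ is harmonic in each phase, and $\mu_\infty\partial_x\tilde w$ is continuous at $x=1$. Let $U=w(1,\cdot)$. The Fourier transform of $\tilde w$ in $y$ is
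$$
(\hat U-\hat q)\frac{\sinh|\xi|x}{\sinh|\xi|}\quad(0<x<1),\qquad(\hat U-\hat q/m)e^{-|\xi|(x-1)}\quad(x>1).
$$
The flux condition is $(\hat U-\hat q)\coth|\xi|=\hat q-m\hat U$. Hence
$$\hat U=\frac{1+\tanh|\xi|}{1+m\tanh|\xi|}\,\hat q=\frac{1-A}{1-Ae^{-2|\xi|}}\,\hat q.$$
These formulas define a function of finite energy, so they give the unique solution of (12) in $W$. Its trace is $Mq$.

*Proof of (a) and (c).* The map $\Phi=\mathrm{id}+\delta\nu_\delta\,\omega(x)g(y)e_1$ takes $\Gamma^0$ to $\Gamma$. The function $w_\delta=(v\circ\Phi-v^0)/\delta$ belongs to $W$. With $\mu^0$ the viscosity for $\Gamma^0$, it satisfies
$$\operatorname{div}(\mu^0K[\Phi]\nabla w_\delta)=-\operatorname{div}\Big(\mu^0\,\frac{K[\Phi]-I}{\delta}\,\nabla v^0\Big).$$
The field on the right has fixed compact support and is uniformly piecewise smooth. So $w_\delta$ is bounded in $W$ and converges weakly to the solution $w$ of (12) with $q=g$. By transmission regularity the convergence is locally uniform, and the traces converge in $C^\infty_{\rm loc}$. Lemma 6(v) now gives (a).

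In particular $v\to v_\infty$ locally. The same compactness argument applied to (11) gives (c).

*Proof of (b).* Fix $\epsilon\le\min(\frac12,\frac1{12C_1})$. By (E3), $w\to0$ at infinity. Since $w$ is odd and harmonic for $|x|<1$, also $w/x\to0$ as $|y|\to\infty$, uniformly for $0<x\le\frac12$. We can therefore choose a large disc $B_{R}$, containing the perturbation, with $|w|\le\frac\epsilon2v_\infty$ on $\Pi\cap\partial B_R$.

For small $\delta$ it follows that $|w_\delta|\le\epsilon v^0$ on $\Pi\cap\partial B_R$. Near the axis we use here the $C^1$ convergence of harmonic functions. By (E3) and the maximum principle,
$$|v-v^0|\le\delta\epsilon\,v^0\qquad\text{in }\Pi\setminus B_R.$$
Take $R_0=2R$. For $p\in\Gamma\cap\Pi$ outside $B_{R_0}$, the disc $B(p,x/2)$ avoids $B_R$. Then (9) and (10) give
$$|\partial_sv-\partial_sv^0|\le C_1\delta\epsilon\,v^0/x\le\tfrac12\partial_sv^0.$$
The inequality extends to the tip by continuity and to the left half by symmetry. ∎

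## 5. Proof of Proposition 4

We first choose a function $\gamma\in C_c^\infty(\mathbb R)$ such that
$$
\gamma'\ge-1\ \text{ with equality only at }0,\qquad (M\gamma'')(0)\ne0. \tag{13}
$$
This is possible whenever $m\neq1$. Start with any $\gamma$ having the first property. The symbol of $M\partial_y^2$ is not a polynomial, so the distribution $\gamma\mapsto(M\gamma'')(0)$ is not supported at $0$. A small perturbation supported away from $0$ therefore gives the second property and keeps the first.

Replacing $\gamma(y)$ by $-\gamma(-y)$ reverses the sign of $(M\gamma'')(0)$. So either sign is available.

### The case $m>1$

Take $g=\gamma$ with $(M\gamma'')(0)>0$, and $\nu_\delta=1$. Then $G\ge0$ on $\Gamma$, with zeros only at the two wall points where $y=0$.

Since $A>0$, the series defining $M$ shows that $S=M(1+\gamma')>0$ everywhere. By Lemma 7(a) and (b), $\sigma>0$ on all of $\Gamma$ for small $\delta$. As $\sigma\to1$ at infinity, $\inf\sigma>0$.

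Let the right wall move horizontally. By (2),
$$\partial_ta=-N=-\frac{c_0\delta S_\delta-a'}{m-1}.$$
Since $a''(0)=0$, at the zero of $G$ we obtain
$$\dot G=-\frac{c_0\delta}{m-1}S_\delta'(0)=-\frac{c_0\delta}{m-1}\big((M\gamma'')(0)+o(1)\big)<0.$$
The left wall follows by symmetry. After a vertical translation, $\Gamma$ is the required profile.

### The case $m<1$

**Step 1: the curve.** Take $\gamma$ as in (13) with $(M\gamma'')(0)<0$. Approximate $M^{-1}\gamma$ in $H^3$ by a function $g\in C_c^\infty$, and multiply $g$ by a factor close to $1$ so that $\min Mg'=-1$. If the approximation is close enough, all minimum points of $Mg'$ are near $0$. Hence
$$
S=1+Mg'\ge0,\qquad\min S=0,\qquad M^2g''<0\ \text{ on }\{S=0\}. \tag{14}
$$
Since $A<0$,
$$1+g'=M^{-1}S=\frac{S+|A|\,PS}{1-A}>0.$$
So the walls $|x|=1+\delta(y+\nu g)$ give a smooth graph for all $\nu$ near $1$.

Apply Lemma 7 to $\nu g$. For fixed $\nu<1$ near $1$ and small $\delta$, we get $\inf\sigma>0$. For fixed $\nu>1$ near $1$ and small $\delta$, we get $\inf\sigma<0$. By continuity in $\nu$ there are $\nu_\delta\to1$ for which $\min\sigma=0$. We use these curves.

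By Lemma 7, the zeros of $\sigma$ lie in $\overline B_{R_0}$, and their heights approach $\{S=0\}$. By (14), it suffices to prove that at the zeros on the right wall
$$
\dot\sigma=\frac{c_0^2\delta}{1-m}\big(M^2g''+o(1)\big)\qquad\text{as }\delta\to0. \tag{15}
$$

**Step 2: the time derivative.** Move $\Gamma$ by $\mathrm{id}+tX$, where $X\in H^\infty$ is symmetric. Pulling back (5) and differentiating shows that the derivative of $\sigma$ is $c_0\,\partial_\alpha(w_X\circ z)$.

Let $n$ be the unit normal pointing into fluid 1. The normal velocity in (2) is $(c_0\partial_sv-n_2)/(m-1)$. Choose a smooth symmetric field $X$ with
$$X\cdot n=\partial_sv\ \text{ on }\Gamma,\qquad X-e_2/c_0\in H^\infty.$$
Then $(c_0X-e_2)/(m-1)$ has the correct normal component. Constant fields do not contribute to (11). So at the zeros of $\sigma$,
$$
\dot\sigma=\frac{c_0^2}{m-1}\,\partial_y[w_X(a(y),y)]. \tag{16}
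$$

Fix $R\ge32R_0$ and a cutoff $\chi_R(y)=\chi(y/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[-1,1]$. For small $\delta$, the field
$$X^1=-\delta\,\omega(x)\chi_R(y)S_\delta(y)\,e_1$$
has normal component $\chi_R\partial_sv$ on the walls. We may therefore choose $X=X^1+X^2$, where $X^2$ vanishes in $B_R$ and $|X^2\cdot n|\le\partial_sv$ on $\Gamma$. By Lemma 7(a) and (c),
$$
\delta^{-1}\partial_y[w_{X^1}(a(y),y)]\longrightarrow-M(\chi_RS)'\qquad\text{locally uniformly}. \tag{17}
$$
We will show that
$$
|\nabla w_{X^2}|\le C\Big(\frac\delta R+\delta^2\Big)\qquad\text{on }\Gamma\cap\overline B_{R_0}, \tag{18}
$$
with $C$ independent of $R$ and of small $\delta$. Since $S-1\in H^\infty$, we have $(\chi_RS)'\to S'=Mg''$ in $H^1$ as $R\to\infty$. So (15) follows from (16)–(18) on letting first $\delta\to0$ and then $R\to\infty$.

**Step 3: a dual estimate.** Let $f\in C_c^\infty(B_{2R_0})$ be odd in $x$ with $\|f\|_{L^2}\le1$, and let $V\in W$ solve $-\mathcal LV=f$. We claim that
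$$
|V(p)|\le C\,\frac{v(p)}{v(d,0)^2}\qquad\text{for }p\in\Pi,\quad d=|p|\ge16R_0. \tag{19}
$$

Let $f_d$ be odd and supported in the annulus $B_{2d}\setminus B_{d/2}$, with $\|f_d\|_{L^2}\le1/d$. Let $V_d\in W$ solve $-\mathcal LV_d=f_d$. Poincaré's inequality for odd functions bounds the energy of $V_d$ by $C$. Hence $|V_d|\le C$ in $B_{d/4}$ by (E1). By (E2), Harnack's inequality and the local boundedness of $v$, we get $|V_d|\le C/v(d,0)$ in $B_{2R_0}$.

Since $\int f_dV=\int fV_d$, the $L^2$ norm of $V$ on the annulus is at most $Cd/v(d,0)$. Local boundedness, Harnack's inequality and (E2) now give (19).

By Lemmas 6(iv) and 7(b), $v\asymp xE(r)$ outside $B_{R_0}$. By Lemma 6(ii), $E$ has comparable values at comparable radii. If $r$ is the distance from $p$ to the tip, then $|p|+r_0\asymp r+r_0$, and therefore $v(|p|,0)\asymp|p|E(r+r_0)$. Thus (10) and (19) give, on $\Gamma\setminus B_R$,
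$$
|\nabla v|\le CE(r),\qquad|\nabla V|\le\frac{C\,E(r)}{|p|^2E(r+r_0)^2}. \tag{20}
$$

**Step 4: proof of (18).** Put
$$\mathbb T=\mu\big(\nabla v\otimes\nabla V+\nabla V\otimes\nabla v-(\nabla v\cdot\nabla V)I\big).$$
By (11), $\int fw_{X^2}=\int\mathbb T:DX^2$. On the support of $X^2$ both $v$ and $V$ are harmonic in each phase, so $\operatorname{div}\mathbb T=0$ there in each phase. The tangential component of $\mathbb Tn$ is $\mu(\partial_sv\,\partial_nV+\partial_nv\,\partial_sV)$, which is continuous across $\Gamma$.

Integrate by parts in each phase. There is no contribution from infinity, because $X^2$ and $\nabla v$ are bounded and $\nabla V\in L^2$. Only the normal component of $X^2$ remains on $\Gamma$. Using (20) and $\partial_sv\,ds\le CxE(r)\,dr/r$, we obtain
$$
\Big|\int fw_{X^2}\Big|\le C\int_{(\Gamma\cap\Pi)\setminus B_R}\frac{x\,E(r)^3}{|p|^2E(r+r_0)^2}\,\frac{dr}r.
$$

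Put $t=r/r_0$. On $\Gamma^0$ we have $x=E=1$ at $t=1$. Because $m<1$, Lemma 6(ii) gives
$$-2\delta\le\frac{d\log E}{d\log r}\le\frac12+2\delta.$$
We split the integral into three ranges.

* For $t\le\frac12$ we have $|p|\ge c/\delta$, $x\le t^{1-\delta}$, $E(r)\le t^{-2\delta}$ and $E(r+r_0)\asymp1$. The contribution is at most $C\delta^2\int_0^{1/2}t^{-7\delta}dt\le C\delta^2$.
* For $\frac12\le t\le2$ we have $x\asymp E\asymp1$, $dr/r\le C\delta\,dy$ and $|p|\ge\max(R,|y|)$. The contribution is at most $C\delta/R$.
* For $t\ge2$ we have $|p|\ge ct/\delta$, $x\le t^{1+\delta}$ and $E(r+r_0)\asymp E(r)\le t^{1/2+2\delta}$. The contribution is at most $C\delta^2\int_2^\infty t^{-3/2+3\delta}dt\le C\delta^2$.

By duality, $\|w_{X^2}\|_{L^2(B_{2R_0})}\le C(\delta/R+\delta^2)$. Since $\mathcal Lw_{X^2}=0$ in $B_R$, transmission regularity gives (18). This proves (15) and completes the case $m<1$.

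### The case $m=1$

We give a short version of the computation in [4]. Here $\phi(p)=-\frac1{2\pi}\int_\Gamma\log|p-p'|\,dy'$. The principal value of $\int_\Gamma d\log|p-p'|$ vanishes, so
$$u_1(p)=-\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma\frac{x-x'}{|p-p'|^2}\,dx'.$$
Suppose that $\Gamma$ passes upward through the origin along a vertical segment, parametrized there by $y$. Then
$$\dot G(0)=\partial_yu_1(0)=\frac1\pi\int_\Gamma\frac{xy}{(x^2+y^2)^2}\,dx.$$

Take the odd staircase curve with height $1$ on $(0,\frac12)$, height $-1$ on $(\frac12,2)$ and height $0$ on $(2,\infty)$, joined by vertical segments. The integral equals $2(\frac1{10}-\frac3{10})<0$. Rounding the corners slightly gives a profile with $G(0)=0$ and $\dot G(0)<0$.

Finally, replace $z_1$ by $(1-\theta)z_1+\theta\tilde z_1$. Here $\tilde z_1$ is smooth, equals $\alpha$ for large $|\alpha|$, and has positive derivative except that $\tilde z_1'(0)=0$. Then $0$ is the only zero of $G$. By Lemma 1, $\dot G(0)<0$ persists for small $\theta>0$.

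This proves Proposition 4, and with it the Theorem. ∎

## References

1. L. C. Berselli, D. Córdoba, R. Granero-Belinchón, *Local solvability and turning for the inhomogeneous Muskat problem*, Interfaces Free Bound. 16 (2014), 175–213.
2. L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981), 621–640.
3. Á. Castro, D. Córdoba, C. Fefferman, F. Gancedo, *Breakdown of smoothness for the Muskat problem*, arXiv:1201.2525.
4. Á. Castro, D. Córdoba, C. Fefferman, F. Gancedo, M. López-Fernández, *Rayleigh–Taylor breakdown for the Muskat problem with applications to water waves*, Ann. of Math. 175 (2012), 909–948.
5. A. Córdoba, D. Córdoba, F. Gancedo, *Interface evolution: the Hele-Shaw and Muskat problems*, Ann. of Math. 173 (2011), 477–542.
6. D. Córdoba, R. Granero-Belinchón, R. Orive, *The confined Muskat problem: differences with the deep water regime*, Commun. Math. Sci. 12 (2014), 423–455.
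7. H. Dong, F. Gancedo, H. Q. Nguyen, *Global well-posedness for the one-phase Muskat problem*, arXiv:2103.02656.
8. F. Gancedo, E. García-Juárez, N. Patel, R. M. Strain, *On the Muskat problem with viscosity jump: global in time results*, arXiv:1710.11604.
9. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. J. Gómez-Serrano, R. Granero-Belinchón, *On turning waves for the inhomogeneous Muskat problem: a computer-assisted proof*, arXiv:1311.0430.
11. R. Granero-Belinchón, O. Lazar, *Growth in the Muskat problem*, arXiv:1904.00294.
12. B.-V. Matioc, *Viscous displacement in porous media: the Muskat problem in 2D*, arXiv:1701.00992.
13. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
14. T. Nishida, *A note on a theorem of Nirenberg*, J. Differential Geom. 12 (1977), 629–633.
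15. N. Patel, N. Shankar, *Global results for the inhomogeneous Muskat problem*, arXiv:2102.07754.
16. T. Pernas-Castaño, *Local-existence for the inhomogeneous Muskat problem*, arXiv:1604.01660.
17. P. G. Saffman, G. I. Taylor, *The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid*, Proc. Roy. Soc. London A 245 (1958), 312–329.
18. A. Zlatoš, *The 2D Muskat problem II: stable regime small data singularity on the half-plane*, arXiv:2401.14660.
19. *Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\mathbb R)$*, arXiv:2612.15014.
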